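# A short proof of the Dao–Suresh-Babu theorem on sums of componentwise linear ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao and Suresh-Babu proved that a compatible family of componentwise linear monomial ideals $I_f$, indexed by a full set of squarefree monomials, has a componentwise linear sum $\sum fI_f$. Their proof rests on a theorem from the theory of linearity defects. We prove the result directly from the definition, with one short exact sequence. The proof also shows that the ideals $I_f$ need not be monomial. We add elementary proofs of their two theorems on ideals in two variables.

## 1. Introduction

Let $k$ be any field, $S=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. All ideals are homogeneous. Call a finitely generated graded module *$d$-linear* if it has a graded free resolution whose $i$-th term is a direct sum of copies of $S(-d-i)$. Such a resolution is minimal. The zero module is $d$-linear for every $d$.

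For an ideal $I$, let $I_{\langle d\rangle}$ be the ideal generated by the forms of degree $d$ in $I$. Following Herzog and Hibi [HH], $I$ is *componentwise linear* if $I_{\langle d\rangle}$ is $d$-linear for every $d$.

A set $\mathcal L$ of squarefree monomials is *full* if it is closed under least common multiples and, whenever $f,g\in\mathcal L$ and $f\mid g$, there is a chain
$$f,\quad z_1f,\quad z_1z_2f,\quad\dots,\quad z_1\cdots z_sf=g$$
in $\mathcal L$, where the $z_i$ are variables.

**Theorem 1.** *Let $\mathcal L$ be a full set of squarefree monomials. For each $f\in\mathcal L$, let $I_f$ be a componentwise linear ideal such that*

1. *$I_f$ is generated by forms involving only variables that divide $f$;*
2. *$I_f\subseteq\mathfrak m I_{zf}$ for every variable $z$ with $zf\in\mathcal L$.*

*Then $\sum_{f\in\mathcal L}fI_f$ is componentwise linear.*

### Previous work

For monomial ideals $I_f$, this is the main theorem of Dao and Suresh-Babu [DS, Theorems 1.1 and 3.15]. Theirs is the only proof I know. It adds the summands one at a time and has the following parts.

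- It starts from a theorem of Nguyen [N, Theorem 3.5], in the form [NV, Theorem 3.10], on linearity defect in short exact sequences. This applies through Römer's theorem that componentwise linear modules are those of linearity defect zero [R, Theorem 3.2.8].
- From this it derives a criterion for a sum $A+B$ to be componentwise linear [DS, Proposition 3.8]. The criterion requires $A\cap B$ to be componentwise linear, and $\mathfrak m^{s+1}A\cap\mathfrak m^{s+1}B=\mathfrak m^s(A\cap B)$ for all $s\ge0$.
- A separate induction, using that criterion, shows that multiplication by an ideal of new variables preserves componentwise linearity [DS, Proposition 3.10].
- Finally, it computes $A\cap B$ using distributivity of monomial ideals and applies the criterion again [DS, Lemma 3.9, Proposition 3.12, Theorem 3.15].

### What is new

The proof in Section 2 uses none of these results. From [DS] I keep the order in which the summands are added and the ideal $P$ of variables attached to each step. The new point is to fix a degree $d$ and consider the quotient $(A+B)_{\langle d\rangle}/A_{\langle d\rangle}$. This quotient is the image of $B_{\langle d\rangle}$ when the variables in $P$ are set to zero, so it inherits a linear resolution.

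The only homological tools are minimal graded resolutions, the Koszul complex and the horseshoe lemma. Step 2 below is the familiar device of restricting a multigraded resolution (compare [HHZ, Lemma 4.4]), and is proved in full.

The removal of the monomial hypothesis also appears to be new, and takes no extra work.

Section 3 is independent of Section 2. It reproves the other two theorems stated in the introduction of [DS].

## 2. Proof of Theorem 1

We use induction on $|\mathcal L|$, the empty case being trivial. Choose $f\in\mathcal L$ of least degree and put
$$A=\sum_{g\in\mathcal L\setminus\{f\}}gI_g,\qquad B=fI_f.$$
No other element of $\mathcal L$ divides $f$, so $\mathcal L\setminus\{f\}$ is full. Hence $A$ is componentwise linear by induction. So is $B\cong I_f(-\deg f)$. Fix $d$ and write $A'=A_{\langle d\rangle}$ and $B'=B_{\langle d\rangle}$. We must show that $(A+B)_{\langle d\rangle}=A'+B'$ is $d$-linear.

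Let $Z$ be the set of variables $z$ with $zf\in\mathcal L$. Let $P=(Z)$, and let $R$ be the polynomial ring in the remaining variables. The elements of $\mathcal L$ are squarefree, so no $z\in Z$ divides $f$. By (1), $B$ is therefore generated by forms $b_1,\dots,b_r\in R$. The ideal $B'$ is spanned over $k$ by the products
$$wb_j,\qquad w\text{ a monomial},\quad \deg b_j\le d\le\deg(wb_j).\tag{$*$}$$
Each of these is homogeneous for the *$Z$-degree*, meaning the total degree in the variables of $Z$. Thus $B'$ is bigraded by degree and $Z$-degree. Moreover, $P\cap B'$ is spanned by the products $(*)$ in which some $z\in Z$ divides $w$.

**Step 1: $A'\cap B'=P\cap B'$.**

Every monomial occurring in an element of $A\cap B$ is divisible by $f$ and by some $g\in\mathcal L\setminus\{f\}$. It is then divisible by $\operatorname{lcm}(f,g)$, a proper multiple of $f$ in $\mathcal L$. The first step of a chain from $f$ to $\operatorname{lcm}(f,g)$ gives a variable of $Z$ dividing the monomial. Hence $A'\cap B'\subseteq P$.

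Conversely, take a product $(*)$ in which $z\in Z$ divides $w$. By (2),
$$zb_j\in zfI_f\subseteq\mathfrak m\cdot zfI_{zf}\subseteq\mathfrak mA.$$
So $zb_j=\sum_i x_ia_i$ for forms $a_i\in A$ of degree $\deg b_j\le d$. Every homogeneous multiple of $a_i$ of degree at least $d$ lies in $A'$. Hence $wb_j=\sum_i(w/z)x_ia_i\in A'$.

**Step 2: $B'/(P\cap B')$ is $d$-linear.**

Take the minimal bigraded free resolution of $B'$. It is $d$-linear, and its basis elements have nonnegative $Z$-degree. Pass to the part of $Z$-degree zero. This preserves exactness and turns each summand $S(-d-i)$ into $R(-d-i)$ or $0$. We obtain a $d$-linear resolution of $B'\cap R$ over $R$.

Tensor it over $k$ with the Koszul resolution of $k$ over $k[Z]$. The result is a $d$-linear resolution, over $R\otimes_k k[Z]=S$, of
$$(B'\cap R)\otimes_k k\;\cong\;B'/(P\cap B').$$

**Conclusion.** By Step 1 there is an exact sequence
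$$0\longrightarrow A'\longrightarrow A'+B'\longrightarrow B'/(P\cap B')\longrightarrow0.$$
Both ends are $d$-linear, so the middle is $d$-linear by the horseshoe lemma. $\square$

**Remark.** An obstacle to arguing degree by degree is noted in [DS, Remark 3.11]: the generators of $B_{\langle d\rangle}$ may involve the variables of $Z$, although those of $B$ do not. This causes trouble for the product $PB_{\langle d\rangle}$. We use the intersection $P\cap B_{\langle d\rangle}$ instead, and for that it suffices that $B_{\langle d\rangle}$ is bigraded.

**A non-monomial example.** In $k[x,y,z]$ take $\mathcal L=\{xy,yz,xyz\}$. Let $c\ge0$, and let $p\in k[x,y]$ and $q\in k[y,z]$ be any forms of degrees greater than $c$. With $I_{xy}=(p)$, $I_{yz}=(q)$ and $I_{xyz}=\mathfrak m^c$, Theorem 1 shows that $(xyp,\ yzq)+xyz\,\mathfrak m^c$ is componentwise linear.

## 3. The two-variable theorems

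Now let $S=k[x,y]$. For $I\ne0$, let $o(I)$ be the least degree of a nonzero form in $I$. The proofs of [DS, Theorems 1.2 and 1.3] use general linear forms and the Harima–Watanabe theorem [HW] that componentwise linear ideals are the completely $\mathfrak m$-full ones. We use the following well-known description instead (compare [CDJR, Proposition 3.3 and Remark 3.4]).

**Lemma 2.** *Let $V\subseteq S_d$ be a nonzero subspace with greatest common divisor $h$. Then $SV$ is $d$-linear if and only if $V=(h)_d$.*

*Proof.* Dividing by $h$, we may assume $h=1$, so that $SV$ has finite colength. If $V=S_d$, then $SV=\mathfrak m^d$ is $d$-linear.

Conversely, let $r=\dim V$. By the syzygy theorem and a rank count, a $d$-linear resolution has the form
$$0\to S(-d-1)^{r-1}\to S(-d)^r\to SV\to0.$$
In a large degree $t$ this gives $t+1=r(t-d+1)-(r-1)(t-d)$. Hence $r=d+1$ and $V=S_d$. $\square$

The equivalence of (a) and (c) below is [DS, Theorem 1.2]. Condition (b) shows that the question is decided in a single degree.

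**Theorem 3.** *Let $I,J\subseteq k[x,y]$ be nonzero componentwise linear ideals, and let $a=\max\{o(I),o(J)\}$. The following are equivalent.*

- (a) *$I+J$ is componentwise linear.*
- (b) *$\deg\operatorname{lcm}(\gcd I_a,\gcd J_a)\le a+1$.*
- (c) *Either $o(I\cap J)=a$, or $o(I\cap J)=a+1$ and $(I+J):\mathfrak m\ne(I:\mathfrak m)+(J:\mathfrak m)$.*

*Proof.* For $d\ge a$ put
$$p_d=\gcd I_d,\qquad q_d=\gcd J_d,\qquad \ell_d=\operatorname{lcm}(p_d,q_d),\qquad e_d=\deg\ell_d.$$
By Lemma 2, $I_d=(p_d)_d$ and $J_d=(q_d)_d$, so $(I\cap J)_d=(\ell_d)_d$. Since $p_{d+1}\mid p_d$ and $q_{d+1}\mid q_d$, the sequence $e_d$ is nonincreasing.

*(a) ⇔ (b).* For $d<a$, the space $(I+J)_d$ equals $I_d$ or $J_d$, so there is nothing to check. For $d\ge a$, its greatest common divisor is $h=\gcd(p_d,q_d)$. We have $\deg h+e_d=\deg p_d+\deg q_d$ and $\dim(I\cap J)_d=\max\{0,d+1-e_d\}$. Therefore
$$\dim(h)_d-\dim(I+J)_d=(e_d-d-1)+\max\{0,d+1-e_d\}=\max\{0,e_d-d-1\}.$$
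By Lemma 2, $(I+J)_{\langle d\rangle}$ is $d$-linear exactly when $e_d\le d+1$. This holds for all $d\ge a$ if and only if it holds for $d=a$.

*(b) ⇔ (c).* For any ideal $K$, the Koszul complex gives a natural isomorphism $\operatorname{Tor}_1^S(K,k)\cong((K:\mathfrak m)/K)(-2)$. The long exact Tor sequence of $0\to I\cap J\to I\oplus J\to I+J\to0$ then gives
$$\frac{(I+J):\mathfrak m}{(I:\mathfrak m)+(J:\mathfrak m)}(-2)\;\cong\;\frac{\mathfrak mI\cap\mathfrak mJ}{\mathfrak m(I\cap J)}.$$
In degree $d+1$, the right side is zero if $d<a$, and is $(\ell_d)_{d+1}/S_1(\ell_d)_d$ if $d\ge a$. So the two colon expressions in (c) differ exactly when $e_d=d+1$ for some $d\ge a$.

The first alternative in (c) is equivalent to $e_a\le a$. If $e_a=a+1$, then $e_{a+1}\le a+1$, so $o(I\cap J)=a+1$ and the second alternative holds. Conversely, assume the second alternative. For $d>a$ we have $e_d\le e_{a+1}\le a+1\le d$. The equality $e_d=d+1$ must therefore occur at $d=a$. $\square$

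The last result is [DS, Theorem 1.3]. For earlier related work, see the theorem of Bandari and Qureshi that componentwise polymatroidal ideals in $k[x,y]$ have linear quotients [BQ, Theorem 2.9].

**Theorem 4.** *The minimal monomial generators of a componentwise linear monomial ideal $I\subseteq k[x,y]$ can be listed as $u_1,\dots,u_r$, in nondecreasing degrees, so that $(u_1,\dots,u_j):u_{j+1}$ is $(x)$ or $(y)$ for $1\le j<r$.*

*Proof.* Assume $I\neq 0$. For $d\ge o(I)$, Lemma 2 shows that the exponents $i$ with $x^iy^{d-i}\in I$ form an interval. If $d>o(I)$, the monomials in $S_1I_{d-1}$ give a nonempty subinterval, and the remaining monomials are the minimal generators of degree $d$. So we can start with any generator of degree $o(I)$ and list the others degree by degree, each extending the interval already generated in its degree by one step.

Let $u=u_{j+1}$ have degree $d$, let $K=(u_1,\dots,u_j)$, and let $[s,t]$ be the interval of $K_d$. By symmetry in $x$ and $y$, assume $u=x^{t+1}y^{d-t-1}$. Then $yu=x\cdot x^ty^{d-t}\in K$.

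For each generator $v$ of $K$ we have $x^{d-\deg v}v\in K_d$, so $y^{d-t}$ divides $v$. Thus $K:u\subseteq(y^{d-t}):u=(y)$, and $K:u=(y)$. $\square$
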